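\documentclass[onecolumn,preprint]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A Uniform Error Formula for the Dirac $\delta$ Model of Dimple Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each level of a harmonic trap with a dimple of width $a$ is known to approach the corresponding level of the Dirac $\delta$ model as $a\to0$. We show that the whole spectrum converges at once, and we prove an explicit error bound of order $a$ which holds for every level, width and depth. We also find the error of all levels in closed form, with a remainder $O(a^2)$ that is uniform in the quantum number. This gives the exact leading coefficient of the largest error, and shows that no point interaction at the origin removes the error of order $a$. The results cover parabolic and Gaussian dimples. We obtain similar formulas for the tunneling and reflection amplitudes, uniformly in the energy. Finally, we bound the error of the $\delta$ model for a Bose gas with repulsive contact interactions, uniformly in the particle number and the interaction strength.
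\end{abstract}
\maketitle

\section{Introduction}

A small and deep well inside a wide trap, called a dimple, raises the phase-space density of a Bose gas and can drive it to condensation \cite{pinkse,stamper,garrett}. In one dimension the dimple is often modeled by a Dirac $\delta$ function \cite{utem,goold}. Ayd{\i}n, Uncu and Deniz \cite{aud} studied instead the truncated parabola $-U_0(1-x^2/a^2)$, $|x|\le a$. They showed that the levels in a harmonic trap, the bound state without the trap and the scattering amplitudes tend to those of the $\delta$ model when $a\to0$ at fixed $U_0a$. From this they concluded that the same is true for the thermodynamics of the ideal gas.

That limit is taken for one level at a time, and it comes without an error estimate. However, a thermal gas occupies many levels, and for any $a>0$ the high levels have wavelengths short enough to resolve the dimple. Therefore, the quality of the $\delta$ model is decided by the error over the whole spectrum.

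The approximation of $\delta$ potentials has a long history. Norm resolvent convergence, with expansions of fixed eigenvalues and of the scattering matrix, is treated by Albeverio et al.\ \cite{aghh}. Brasche, Figari and Teta extended the convergence to measures \cite{bft}. Brasche and Fulsche made it quantitative \cite{bf}; for a dimple their form estimate is of order $a^{1/2}$ and leads to eigenvalue errors that grow with the energy. Recently, Czemerinski, Nunes and Shabanov obtained bounds of order $a$ for the untrapped bound state and for scattering at fixed energy \cite{cns}. Osunmusanmi and Teklu calculated the coefficient of $a$ for these quantities \cite{ot}. In the opposite regime, the high levels of an oscillator with a fixed perturbation are studied in Refs.~\cite{ckk,ps,mityagin}. Chen and Qi proved estimates uniform in the level index on a finite interval \cite{cq}. These use the $L^1$ distance between potentials, in which a dimple does not approach a $\delta$ function. None of these results describes the levels $n\sim a^{-2}$ as $a\to0$. We will see that the $\delta$ model of a weak dimple is least accurate just there.

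In this study, we control all levels together. We measure lengths in $(\hbar/m\omega)^{1/2}$ and energies in $\hbar\omega/2$. Let $E_n(a)$ be the levels of the trap with a parabolic dimple of area $g=4U_0a/3$, and let $E_n^\delta(\gamma)$ be the levels with the potential $-\gamma\delta(x)$. We prove that, for all $g>0$, $a>0$ and $n\geq0$,
\be
|E_n(a)-E_n^\delta(g)|\le \tfrac38\,ga\,\sqrt{2+4(g^2+a^2)^2}.
\label{intro1}
\ee
We also prove that, for fixed $g$ and uniformly in $n$,
\be
E_n(a)=E_n^\delta\big(g-\tfrac{9}{35}g^2a\big)+(-1)^n\,\frac{ga}{\pi}\,F\big(a\sqrt{2n+1}\big)+O(a^2),
\label{intro2}
\ee
where $F$ is the elementary function in Eq.~\eqref{parab}. The correction to the coupling is the one found at fixed energy in Ref.~\cite{ot}, and the term with $F$ has the form suggested by first order perturbation theory. To our knowledge, the bound \eqref{intro1}, the uniform remainder in Eq.~\eqref{intro2} and their consequences are new, as is the bound for the interacting gas.

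We proceed as follows. Section \ref{trap} defines the model and collects the properties of the $\delta$ levels. Section \ref{bound} proves a general form of Eq.~\eqref{intro1}. Section \ref{match} solves the Schr\"odinger equation inside the dimple. Section \ref{limit} derives Eq.~\eqref{intro2}, the largest error, the best point interaction and the scattering amplitudes. Section \ref{gas} treats the Bose gas, and Section \ref{conc} gives the conclusions. The Appendix shows that the uniform rate fails in power law traps steeper than the harmonic one.

\section{Harmonic Trap with a Narrow Dimple}\label{trap}

We consider the Hamiltonian
\be
H=-\frac{d^2}{dx^2}+V(x)-\mu ,
\label{ham}
\ee
where $\mu$ is a finite real measure and $V=x^2$ unless stated otherwise. Because of the inequality
\be
|\psi(x)|^2\le\|\psi\|\,\|\psi'\|,
\label{sob}
\ee
$H$ is defined by a closed quadratic form whose domain does not depend on $\mu$. Its levels $E_0<E_1<\cdots$ are simple. If $V$ and $\mu$ are even, the $n$th eigenfunction has parity $(-1)^n$.

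A dimple is given by $\mu=g\,w_a(x)$, where $g>0$, $w_a(x)=w(x/a)/a$, and $w$ is an even probability density with a finite fourth moment. We denote its levels by $E_n(a)$. The shape enters the results through
\be
\ell=\frac12\iint|x-y|\,w(x)w(y)\,dx\,dy,\qquad
F(t)=\int\frac{1-\cos 2ty}{t}\,w(y)\,dy ,
\label{defs}
\ee
and we define
\be
g_*=g-a\ell g^2,\qquad F_*=\max_{t>0}F(t),\qquad k_n=\sqrt{2n+1}.
\ee
The maximum exists because $0\le F(t)\le C\min(t,1/t)$. The function $F$ is Lipschitz, since $(1-\cos z)/z$ has a bounded derivative. For the parabola $w(y)=\frac34(1-y^2)$, $|y|\le1$, one finds
\be
\ell=\frac{9}{35},\qquad
F(t)=\frac1t\left[1-\frac{3(\sin2t-2t\cos2t)}{8t^3}\right],
\label{parab}
\ee
and $F_*\approx0.457$ is reached at $t\approx1.9$. In estimates with the symbols $O(\cdot)$ and $C$, the width $a$ is sufficiently small. The constants may depend on $g$ and $w$, but never on the level or on the wave number.

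We now recall the $\delta$ model \cite{utem,aud}. Let $u$ be the solution of $-u''+x^2u=Eu$ which decays at $+\infty$. It is a parabolic cylinder function, and
\be
\frac{u'(0)}{u(0)}=-\frac{2\,\Gamma(\frac{3-E}{4})}{\Gamma(\frac{1-E}{4})}
=\kappa(E)\tan\frac{\pi(E-1)}{4},\qquad
\kappa(E)=\frac{2\,\Gamma(\frac{E+3}{4})}{\Gamma(\frac{E+1}{4})},
\label{weyl}
\ee
where the second form follows from the reflection formula. For $E\ge1$, Stirling's series gives $\kappa=\sqrt E+O(E^{-1/2})$, $\kappa'=O(E^{-1/2})$ and $\kappa''=O(E^{-3/2})$.

The odd levels are $E_n^\delta(\gamma)=k_n^2$. The even levels are the roots of
\be
2u'(0)+\gamma u(0)=0 .
\label{robin}
\ee
The ratio \eqref{weyl} increases from $-\infty$ to $\infty$ on each of the intervals $J_0=(-\infty,3)$ and $J_n=(2n-1,2n+3)$, $n=2,4,\ldots$. Hence $E_n^\delta(\gamma)$ is the only root in $J_n$, and it is analytic in $\gamma$. For even $n\ge2$ it satisfies
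\be
E_n^\delta(\gamma)=k_n^2-\frac4\pi\arctan\frac{\gamma}{2\kappa},\qquad \kappa=\kappa\big(E_n^\delta(\gamma)\big).
\label{deltalev}
\ee
Let $\rho_n(\gamma)$ be the value at the origin of the squared normalized eigenfunction. By the Hellmann--Feynman theorem, $\rho_n=-dE_n^\delta/d\gamma$. Differentiating Eq.~\eqref{deltalev} gives $\rho_n=8\kappa/[\pi(4\kappa^2+\gamma^2)-8\gamma\kappa']$. Therefore, for even $n$ and bounded $\gamma$,
\be
E_n^\delta(\gamma)=k_n^2+O(k_n^{-1}),\qquad
\rho_n(\gamma)=\frac{2}{\pi k_n}+O(k_n^{-2}),\qquad
\frac{d\rho_n}{d\gamma}=O(1).
\label{rhon}
\ee
These estimates follow from the formulas above for large $n$, and from analyticity for the finitely many other levels.

\section{An Error Bound for the Whole Spectrum}\label{bound}

In this section, the trap may be any locally Lipschitz function $V\ge0$ which tends to infinity with $|x|$ and satisfies
\be
V'(x)^2\le4V(x).
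\label{growth}
\ee
Let $\mu_0$ and $\mu_1$ be real measures with the same total mass and with finite fourth moments. Suppose that
\be
\int d|\mu_j|\le g,\qquad \int(g^2+V)^2\,d|\mu_j|\le gK^2,\qquad j=0,1,
\label{hyp}
\ee
and put $M(x)=(\mu_1-\mu_0)\big((-\infty,x]\big)$. We will show that the corresponding levels obey
\be
\sup_{n\ge0}\big|E_n[\mu_1]-E_n[\mu_0]\big|\le\int|M(x)|\,\sqrt{2+2K^2+2\big(g^2+V(x)\big)^2}\;dx .
\label{general}
\ee
No symmetry, sign or smallness condition is needed.

The main step is a bound on the slope of the probability density that does not depend on the level. Assume first that $\mu$ is a bounded function with compact support which satisfies Eq.~\eqref{hyp}. Let $\psi$ be any real normalized eigenfunction, with energy $E$. We write
\[
\rho=\psi^2,\qquad t=\|\psi'\|,\qquad X=\int V\rho\,dx,\qquad
B^2=\frac1g\int\rho'^2\,|\mu|\,dx .
\]
By Eq.~\eqref{sob}, $\rho(x)\le t$ at every point, so that
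\be
E\ge t^2-gt+X\ge\tfrac12t^2-\tfrac12g^2+X\ge\tfrac12\rho(x)^2-\tfrac12g^2+X .
\label{lower}
\ee
Next, the Schr\"odinger equation shows that
\be
P=\psi'^2+(E-V)\rho\qquad\text{satisfies}\qquad P'=-V'\rho-\mu\rho' .
\label{stress}
\ee
Both $P$ and $P'$ are integrable, so $P$ vanishes at $\pm\infty$. Using Eq.~\eqref{growth} and the Schwarz inequality we get
\be
P(x)\le\frac12\int|P'|\,dx\le\sqrt X+\frac{gB}{2}.
\label{Pbound}
\ee
We insert Eqs.~\eqref{lower} and \eqref{Pbound} into the identity $\rho'^2=4\rho P+4(V-E)\rho^2$ and find
\[
\rho'^2\le\big(4\rho\sqrt X-4\rho^2X\big)+2gB\rho+(4V+2g^2)\rho^2-2\rho^4 .
\]
The first bracket is at most $1$ whatever the value of $X$. This is where the dependence on the level disappears. Since $2gB\rho\le B^2/2+2g^2\rho^2$, we obtain
\be
\rho'^2\le1+\tfrac12B^2+4(g^2+V)\rho^2-2\rho^4\le1+\tfrac12B^2+2(g^2+V)^2 .
\ee
Integrating this against $|\mu|/g$ gives $B^2/2\le1+2K^2$. Hence every eigenfunction satisfies
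\be
\rho'(x)^2\le2+2K^2+2\big(g^2+V(x)\big)^2 .
\label{slope}
\ee

Now let $\mu_0$ and $\mu_1$ be bounded functions with compact support. The potential $\mu_s=(1-s)\mu_0+s\mu_1$ also satisfies Eq.~\eqref{hyp} for $0\le s\le1$. The Hellmann--Feynman theorem and an integration by parts give
\[
\frac{d}{ds}E_n[\mu_s]=-\int\rho\,(\mu_1-\mu_0)\,dx=\int M\rho'\,dx .
\]
Together with Eq.~\eqref{slope}, this proves Eq.~\eqref{general} for such potentials.

General measures are reached by two approximations. A measure with compact support is convolved with a smooth positive kernel of width $\epsilon$. The quadratic form then changes by $O(\epsilon^{1/2})\|\psi\|_{H^1}^2$, so each level converges by the min-max principle. The total variation does not increase, $M$ converges in $L^1$, and $K$ has to be increased only by $o(1)$. For unbounded support, we move the mass lying outside $[-L,L]$ to the nearest end point. This replaces $M$ by its restriction to $[-L,L)$, and the measures converge in total variation as $L\to\infty$. Again $K$ increases only by $o(1)$, because Eq.~\eqref{growth} implies $V\le C(1+x^2)$ and the fourth moments are finite. This completes the proof of Eq.~\eqref{general}.

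If both measures are supported in an interval where $V\le v$, we may take $K=g^2+v$, and then
\be
\sup_{n\ge0}\big|E_n[\mu_1]-E_n[\mu_0]\big|\le\sqrt{2+4(g^2+v)^2}\,\int|M|\,dx .
\label{wass}
\ee
For positive measures the last integral is their Wasserstein distance. Thus the whole spectrum is a Lipschitz function of the dimple in this distance. For $\mu_1=gw_a$ and $\mu_0=g\delta$ the integral equals $ga\int|y|w\,dy$, which is $3ga/8$ for the parabola. Taking $v=a^2$ we get Eq.~\eqref{intro1}. For any other shape $w$, including the Gaussian, Eq.~\eqref{general} gives
\be
\sup_n|E_n(a)-E_n^\delta(g)|=O(a).
\label{Oa}
\ee

\section{Matching Conditions across the Dimple}\label{match}

In this section, we replace the dimple by exact conditions at the origin and estimate their coefficients at all energies. The use of an energy dependent contact coupling in a trap is a familiar idea \cite{blume,bolda}. What we need in addition is an error estimate that remains useful when the wavelength is smaller than $a$.

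We may assume that the dimple is supported in $[-1,1]$. Otherwise, we restrict $w_a$ to this interval and normalize it again. The function $M$ belonging to this change is $O\big(a^4/(1+x^4)\big)$, so Eq.~\eqref{general} shows that all levels move by $O(a^4)$. The Fourier transform of $w_a$ and the quantity $a\ell$ also change by $O(a^4)$, which is negligible below. We write $\av{h}=\int_0^1h\,w_a\,dx$. Then $\av1=1/2$, $\av x=O(a)$ and $\av{x^2}=O(a^2)$.

Let $k>0$, and let $q$ be a function on $[0,1]$ that is bounded independently of $k$ and $a$. We compare the equations
\be
u''+(k^2+q)u=0,\qquad \varphi''+(k^2+q+gw_a)\varphi=0 .
\label{two}
\ee
Let $u_e,\varphi_e$ be their solutions with value $1$ and slope $0$ at the origin. Let $u_o,\varphi_o$ be those with value $0$ and slope $1$. Any solution of the first equation is $u=u(0)u_e+u'(0)u_o$, and $(u\varphi'-u'\varphi)'=-gw_au\varphi$. Integrating this identity, we see that $\varphi_e$ joins smoothly to a multiple of $u$ at $x=1$ if and only if
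\be
2u'(0)+G\,u(0)=0,\qquad G=\frac{2g\av{u_e\varphi_e}}{1+g\av{u_o\varphi_e}} .
\label{G}
\ee
In the same way, $\varphi_o$ joins to a multiple of $u$ if and only if
\be
u(0)=b\,u'(0),\qquad b=\frac{g\av{u_o\varphi_o}}{1-g\av{u_e\varphi_o}} .
\label{b}
\ee
Both denominators will turn out to be $1+O(a)$.

We put $S(x)=k^{-1}\sin kx$, $\sigma(x)=\min(x,1/k)$ and $k_+=1+k$. The four solutions satisfy the Volterra equation
\[
y(x)=y_0(x)-\int_0^xS(x-t)\,[q(t)+gw_a(t)]\,y(t)\,dt ,
\]
where $y_0=\cos kx$ or $y_0=S$, and the term $gw_a$ is absent for $u_e$ and $u_o$. The kernel is bounded by $\sigma(x)$, and the bracket has a bounded $L^1$ norm. Gronwall's inequality therefore gives $u_e,\varphi_e=O(1)$ and $u_o,\varphi_o=O(\sigma)$. Substituting these bounds back, we get
\be
\begin{aligned}
u_e&=\cos kx+O(x^2), &\qquad u_o&=S+O(x^2\sigma),\\
\varphi_e&=\cos kx+O(x), &\qquad \varphi_o&=S+O(x\sigma).
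\end{aligned}
\label{volt}
\ee
Since $S(x-t)\cos kt=x-t+O(kx^2)$, one more iteration gives
\[
\varphi_e=\cos kx-g\,I(x)+O(k_+x^2),\qquad I(x)=\int_0^x(x-t)\,w_a(t)\,dt\le x .
\]
It follows that
\[
u_e\varphi_e=\cos^2kx-gI+O(k_+x^2),\qquad
u_o\varphi_e=x+O(k_+x^2),\qquad
u_o\varphi_o=S^2+O(x^2/k).
\]
We also keep the cruder bounds $u_e\varphi_e=O(1)$, $u_o\varphi_e=O(x)$, $u_e\varphi_o=O(x)$ and $u_o\varphi_o=O(\sigma^2)$.

The averages are expressed through
\be
D=4\av{\sin^2kx}=ka\,F(ka),\qquad D\le C\min(ka,\,k^2a^2).
\label{D}
\ee
The numerator of $G$ is $g-gD/2-2g^2\av I+O(k_+a^2)$. It is bounded, and it equals $g+O(k_+a)$. In the denominator, $g\av{u_o\varphi_e}$ is $O(a)$ and equals $g\av x+O(k_+a^2)$. Splitting the double integral in Eq.~\eqref{defs} into quadrants gives $2\av I+\av x=a\ell$. Therefore
\be
G=g_*-\frac{gD}{2}+O(k_+a^2),\qquad G=O(1).
\label{Gest}
\ee
The numerator of $b$ is $gD/(4k^2)+O(a^2/k)$. It is both $O(a^2)$ and $O(a/k)$, because $\sigma^2\le\min(x^2,x/k)$. Therefore
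\be
kb=\frac{gD}{4k}+O(a^2),\qquad kb=O(a),\qquad b=O(a^2).
\label{best}
\ee

\section{Dirac $\delta$ Potential as a Uniform Limit of the Dimple}\label{limit}

We first show that, for every shape $w$ of Section \ref{trap} and uniformly in $n\geq 0$,
\be
E_n(a)=E_n^\delta(g_*)+(-1)^n\,\frac{ga}{\pi}\,F(k_na)+O(a^2).
\label{main}
\ee
Let $E=E_n(a)$ and $k=k_n$. By Eqs.~\eqref{rhon} and \eqref{Oa}, the function $q=E-k^2-x^2$ is bounded on $[0,1]$ uniformly in $n$ and $a$. So Section \ref{match} applies, with $u$ the decaying solution of Section \ref{trap}.

For even $n$, Eq.~\eqref{G} says that $E$ is a root of Eq.~\eqref{robin} with $\gamma=G$. By Eq.~\eqref{rhon}, the distance from $E_n^\delta(g)$ to the ends of $J_n$ has a positive lower bound independent of $n$. Then Eq.~\eqref{Oa} places $E$ in $J_n$, so that $E=E_n^\delta(G)$. Using Eqs.~\eqref{rhon}, \eqref{D} and \eqref{Gest} we find
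\[
E-E_n^\delta(g_*)=\int_G^{g_*}\rho_n(\gamma)\,d\gamma
=\left[\frac{2}{\pi k}+O(k^{-2})\right]\left[\frac{gD}{2}+O(ka^2)\right]
=\frac{gD}{\pi k}+O(a^2).
\]
For odd $n$ we have $E=k^2+O(a)$. Equations \eqref{weyl} and \eqref{b} give $\cot[\pi(E-1)/4]=\kappa(E)\,b$, and $\kappa(E)=k+O(1/k)$. By Eq.~\eqref{best},
\[
E-k^2=-\frac4\pi\arctan\big(\kappa(E)\,b\big)=-\frac{gD}{\pi k}+O(a^2).
\]
Since $D/k=aF(ka)$, this proves Eq.~\eqref{main}.

We next calculate the largest error of the usual $\delta$ model, whose coupling is the area $g$. The result is
\be
\sup_n|E_n(a)-E_n^\delta(g)|=a\,\max\left\{\ell g^2\rho_0(g),\ \frac{gF_*}{\pi}\right\}+O(a^2).
\label{sharp}
\ee
To prove it, we need the fact that $\rho_n(\gamma)\le\rho_0(\gamma)$ for $\gamma\ge0$. For an even state of the $\delta$ model, we integrate Eq.~\eqref{stress} over $x>0$ and get
\[
(E+\gamma^2/4)\,\rho_n=\int|x|\rho\,dx\le\sqrt X .
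\]
The first inequality in Eq.~\eqref{lower} gives $X\le E+\gamma^2/4$. Thus $\rho_n\le(E+\gamma^2/4)^{-1/2}$. For $n\ge2$ we have $E>3$, so $\rho_n\le3^{-1/2}$, and integration in $\gamma$ gives $E\ge5-\gamma/\sqrt3$. Hence $E+\gamma^2/4\ge14/3>\pi$ and $\rho_n<\pi^{-1/2}$. On the other hand, the ground state energy is concave in $\gamma$, so $\rho_0(\gamma)\ge\rho_0(0)=\pi^{-1/2}$.

Now put $A_n=\ell g^2\rho_n(g)$, which vanishes for odd $n$, and $B_n=gF(k_na)/\pi$. Equations \eqref{rhon} and \eqref{main} give
\[
E_n(a)-E_n^\delta(g)=a\,[A_n+(-1)^nB_n]+O(a^2).
\]
Let $\mathcal M$ be the maximum in Eq.~\eqref{sharp}. Both $A_n$ and $B_n$ lie in $[0,\mathcal M]$. Moreover $A_nB_n=O(a)$, because $A_n\le C/k_n$ and $B_n\le Ck_na$. Therefore
\[
A_n+B_n\le\mathcal M+A_nB_n/\mathcal M=\mathcal M+O(a),
\]
which is the upper bound. The level $n=0$ attains the first entry of the maximum up to $O(a)$. The second entry is attained up to $O(a)$ by the odd level for which $k_na$ is closest to a maximum point of $F$, since these points have spacing less than $a$. This proves Eq.~\eqref{sharp}.

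The product $g\rho_0(g)$ increases from $0$ to $\infty$, so there is a single coupling at which the two entries cross. Above it the ground state has the largest error to leading order. Below it the largest error occurs at $n\sim a^{-2}$; for the parabola it is about $0.146\,ga$, at $n\approx1.8/a^2$. Since $E_0^\delta(g)\sim-g^2/4$ for large $g$, the density $\rho_0$ grows linearly. So Eq.~\eqref{intro1} has the correct order in $a$, and the correct powers $g$ and $g^3$ for weak and strong dimples.

One may hope to remove the error of order $a$ by choosing a better point interaction. We now show that this is impossible. Let $h$ run over the four parameter family of self-adjoint extensions of $-d^2/dx^2+x^2$ restricted to $C_0^\infty(\mathbb R\setminus\{0\})$. This family includes the $\delta$ and $\delta'$ interactions. Let $E_n[h]$ be the ordered levels, counted with multiplicity. Then
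\be
\inf_h\ \sup_n\big|E_n(a)-E_n[h]\big|=\frac{gF_*}{\pi}\,a+O(a^2),
\label{minimax}
\ee
and the $\delta$ potential with coupling $g_*$ attains this value up to $O(a^2)$.

The upper bound follows from Eq.~\eqref{main}. For the lower bound we use a known reduction \cite{tfc}. With $\Psi(x)=(\psi(x),\psi(-x))$, $x>0$, each extension has a boundary condition $(U-1)\Psi(0)+i(U+1)\Psi'(0)=0$, where $U$ is a unitary $2\times2$ matrix. Diagonalizing $U$ splits $h$ into two oscillators on the half line. Each of them has either the Dirichlet condition, with levels $4j+3$, or a condition \eqref{robin}, with levels $E_{2j}^\delta(\gamma)=4j+1+o(1)$.

If the two conditions are of the same type, then $E_{2j+1}[h]-E_{2j}[h]\to0$. The corresponding gap of the dimple is $2+O(a)$ for large $j$, so the error is at least $1-O(a)$. If they are of different types, then $E_n[h]=k_n^2$ for all odd $n$. By Eq.~\eqref{main}, these levels alone produce the error $gF_*a/\pi+O(a^2)$. This proves Eq.~\eqref{minimax}.

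Finally, we remove the trap and consider scattering from a dimple with compact support, such as the parabola. The amplitudes of the $\delta$ potential are $T_\delta(\gamma)=2ik/(2ik+\gamma)$ and $R_\delta(\gamma)=T_\delta(\gamma)-1$. We show that, uniformly for $0<k<\infty$,
\be
T=T_\delta(g_*)+O(a^2),\qquad R=R_\delta(g_*)-\frac{iga}{2}F(ka)+O(a^2).
\label{scatt}
\ee
We apply Section \ref{match} with $q=0$ to $u=\cos(kx+\theta_e)$ and $u=\sin(kx+\theta_o)$. It gives $\tan\theta_e=G/2k$ and $\tan\theta_o=kb$. Put $\theta=\arctan(g_*/2k)$ and $d=gD/4k$, so that $d=O(a)$ and $d=O(ka^2)$. Then
\[
\theta_o=d+O(a^2),\qquad
\theta_e-\theta=-\int_G^{g_*}\frac{2k\,d\gamma}{4k^2+\gamma^2}=-d+O(a^2).
\]
In the second relation, for $k\ge1$ the integrand is $1/2k+O(k^{-3})$ and we use Eq.~\eqref{Gest}. For $k\le1$ the integrand is bounded, while $G-g_*$ and $d$ are both $O(a^2)$. The amplitudes are $T=(e^{2i\theta_e}+e^{2i\theta_o})/2$ and $R=(e^{2i\theta_e}-e^{2i\theta_o})/2$. Expanding in $d$, and noting that $(e^{2i\theta}-1)d=O(k^{-1})\,O(ka^2)$, we obtain Eq.~\eqref{scatt}. Thus the coupling $g_*$ makes the tunneling amplitude accurate to second order at all energies, but it leaves an error $gF_*a/2+O(a^2)$ in the reflection amplitude.

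\section{Bose Gas in the Trap}\label{gas}

We begin with the ideal gas. Let $\varepsilon=\sup_n|E_n(a)-E_n^\delta(g)|$, which is bounded by Eq.~\eqref{intro1} for the parabola and evaluated in Eq.~\eqref{sharp}. The energy of each configuration of $N$ bosons differs between the two models by at most $N\varepsilon$. Hence the canonical free energies per particle differ by at most $\varepsilon$, for every $N$ and at every temperature.

In the grand canonical ensemble with mean particle number $N$ and inverse temperature $\beta$, the condensate number $N_0$ is the root of
\[
N=N_0+\sum_{n\ge1}\left[(1+N_0^{-1})\,e^{\beta(E_n-E_0)}-1\right]^{-1}.
\]
The right hand side increases with $N_0$ and decreases with each $\beta(E_n-E_0)$, so the root increases with each of these quantities. The excitation energies of the $\delta$ model are at least $2$, and those of the dimple differ from them by at most $2\varepsilon$. Therefore, if $\varepsilon<1$,
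\be
N_0^\delta\big((1-\varepsilon)\beta\big)\le N_0(\beta)\le N_0^\delta\big((1+\varepsilon)\beta\big)
\label{cond}
\ee
for all $N$ and $\beta$.

We now include a repulsive contact interaction of arbitrary strength $\alpha\ge0$. Let
\[
Q=\sum_{i=1}^N\left(-\partial_i^2+x_i^2\right)+\alpha\sum_{i<j}\delta(x_i-x_j),\qquad Y=\sum_{i=1}^N\delta(x_i).
\]
Let $\mathcal E_j(a)$ and $\mathcal E_j^\delta$ be the ordered bosonic levels of $H_a=Q-g\sum_iw_a(x_i)$ and $H_\delta=Q-gY$. We define $\eta=g\int_0^\infty x\,w_a\,dx$, which is $3ga/16$ for the parabola. We will show that, if $\eta\le1/10$,
\be
\big|\mathcal E_j(a)-\mathcal E_j^\delta\big|\le13\,\eta\,\big(\mathcal E_j^\delta+Ng^2\big)
\qquad\text{for all } j,\ N \text{ and } \alpha .
\label{many}
\ee

The proof combines the classical Jacobi substitution with a change of variable that makes it unitary. Let $f$ be the even function defined for $x\ge0$ by
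\[
f(x)=1-g\int_x^\infty(t-x)\,w_a(t)f(t)\,dt .
\]
The right hand side is a contraction which maps continuous functions with values in $[0,1]$ to functions with values in $[1-\eta,1]$. So $f$ exists and $1-\eta\le f\le1$. It is Lipschitz, it solves $f''=-gw_af$ for $x\ne0$, and $f'(0^+)=g\int_0^\infty w_af\,dx$. Consequently $\gamma=2f(0)f'(0^+)$ lies between $(1-\eta)^2g$ and $g$. For $\psi=f\phi$, integration by parts on each half line gives
\be
\int\left(|\psi'|^2-gw_a|\psi|^2\right)dx=\int f^2|\phi'|^2\,dx-\gamma\,|\phi(0)|^2 .
\label{jacobi}
\ee

We put $y(x)=\int_0^xf^2\,dt$ and
\[
\Psi(x_1,\ldots,x_N)=\Phi\big(y(x_1),\ldots,y(x_N)\big)\prod_{i=1}^Nf(x_i).
\]
This map is unitary, and it preserves the Bose symmetry and the form domain. Applying Eq.~\eqref{jacobi} in each variable, we see that it transforms $H_a$ into $\tilde Q-\gamma Y$. The form $\tilde Q$ differs from $Q$ in three ways:
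\begin{itemize}
\item each kinetic term $|\partial_i\Phi|^2$ has the weight $f(x_i)^4$;
\item each contact term has the weight $f(x_i)^2$;
\item each trap term $y_i^2$ is replaced by $x_i^2$, where $(1-\eta)^2|x_i|\le|y_i|\le|x_i|$.
\end{itemize}
All these terms are nonnegative, and each weight involves a single factor of the product. Therefore
\[
rQ\le\tilde Q\le r^{-1}Q,\qquad r=(1-\eta)^4,
\]
independently of $N$ and $\alpha$.

Equation \eqref{sob} gives $gY\le(Q+Ng^2)/2$. So the operator $A=H_\delta+Ng^2$ satisfies $Q\le2A$ and $gY\le A$. For $\eta\le1/10$ we have $1-r\le4\eta$, $r^{-1}-1\le5.25\,\eta$ and $0\le g-\gamma\le2\eta g$. Hence
\[
-8\eta A\le(\tilde Q-\gamma Y)-H_\delta\le13\eta A ,
\]
and the min-max principle proves Eq.~\eqref{many}. In particular, the partition functions of the shifted Hamiltonians $H_a+Ng^2$ and $H_\delta+Ng^2$ satisfy
\be
Z_\delta\big((1+13\eta)\beta\big)\le Z_a(\beta)\le Z_\delta\big((1-8\eta)\beta\big)
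\ee
at every temperature.

\section{Conclusion}\label{conc}

We have replaced the level by level limit of Ref.~\cite{aud} with a quantitative description of the whole spectrum. In Section \ref{bound}, we found a bound on the slope of the probability density that is common to all eigenstates. It gives the explicit estimate \eqref{general} for dimples of any depth, width and position.

In Sections \ref{match} and \ref{limit}, we obtained the error of every level with a uniform remainder $O(a^2)$. The error has two parts. The first is a change of the coupling from $g$ to $g_*$, which matters for the low levels. The second alternates with the parity and is largest at $n\sim a^{-2}$. No point interaction at the origin can remove the second part, and Eq.~\eqref{minimax} gives its exact size. This makes precise the proposal of Ref.~\cite{aud} that a dimple of finite width contains information which the $\delta$ model cannot reproduce.

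In Section \ref{gas}, we turned these estimates into bounds for the free energy and the condensate number of the ideal gas. We also bounded the error for every level of the interacting gas. That bound is a relative one, and its constant is not claimed to be optimal. The constants in the $O(a^2)$ remainders have not been evaluated, and all results are for one dimension.

\section{Appendix}

Here we show that the growth condition \eqref{growth} is sharp among the traps $V=|x|^\nu$, $\nu\ge1$. For $\nu\le2$ the function $|x|^\nu+1$ satisfies it, so the uniform error is $O(a)$. For $\nu>2$ and a parabolic dimple, we prove that the largest error is at least $ca^{2/\nu}$ for small $a$. In this Appendix, $c>0$ and $C$ may also depend on $\nu$.

The levels $E_n^0$ of the bare trap are asymptotic to a constant times $n^{2\nu/(\nu+2)}$. So there is an odd $n$ with $2a^{-2}\le E_n^0\le3a^{-2}$. This level is not moved by a $\delta$ potential. Let $E$ and $\psi$ be the $n$th level and normalized eigenfunction for $\mu=sgw_a$, $0\le s\le1$. Equation \eqref{sob} gives $\int\mu\rho\,dx\le\|\psi'\|^2/4+g^2$, and therefore $\frac34E_n^0-g^2\le E\le E_n^0$. With $k=\sqrt E$ we get $1\le ka\le\sqrt3$.

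On $[0,a]$, Eq.~\eqref{volt} gives $\psi=\psi'(0)k^{-1}[\sin kx+O(a)]$, and the differentiated Volterra equation gives $|\psi'|\le C|\psi'(0)|$. Hence
\be
\int w_a\rho\,dx\ge c\,\psi'(0)^2/E,\qquad \int|\mu\rho'|\,dx\le Ca\,\psi'(0)^2 .
\label{app}
\ee
We integrate Eq.~\eqref{stress} over $x>0$ and use $P(0)=\psi'(0)^2$. For small $a$ this yields $\int|V'|\rho\,dx\le3\psi'(0)^2$ and $P\le\frac12\int|P'|\,dx\le2\psi'(0)^2$.

The region $V\le E/2$ has length at most $2E^{1/\nu}$, and in it $\rho\le2P/E$. Outside this region $|V'|\ge cE^{1-1/\nu}$. Adding the two contributions to the norm, we find $1\le C\psi'(0)^2E^{1/\nu-1}$. By Eq.~\eqref{app},
\[
-\frac{dE}{ds}=g\int w_a\rho\,dx\ge cE^{-1/\nu}\ge ca^{2/\nu},
\]
and integration over $s$ proves the claim. Thus the harmonic trap is the steepest power law trap in which the $\delta$ model is uniformly accurate to first order in the width.

\end{document}
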